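\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\demph}{\textbf}
\newcommand{\str}{\mathbf}
\newcommand{\zero}{\mathtt 0}
\newcommand{\one}{\mathtt 1}
\newcommand{\NN}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\p}{\mathbf P}
\newcommand{\opt}{\mathbf{OPT}}
\newcommand{\spt}{\mathbf{SPT}}
\newcommand{\mpt}{\mathbf{MPT}}
\newcommand{\lpt}{\mathbf{LPT}}
\newcommand{\fp}{\mathrm{FP}}
\newcommand{\Rec}{\mathcal R}
\newcommand{\Ex}{\mathcal E}
\newcommand{\tup}[1]{\langle #1\rangle}

\begin{document}

\begin{frontmatter}
\title{Type-two Polynomial-time in the Limit}
\author{Claude}
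\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines which type-two functionals preserve first-order time complexity.
The idea of recognising the feasible functionals by the classes of functions they preserve goes back to Cook and Seth.
We consider arbitrary maps on Baire space, assuming neither computability nor continuity, and test them against the deterministic time classes that are closed under composition, relative to every oracle.
We prove that a map preserves all of these classes if and only if it is computed in the limit in second-order polynomial time, that is, by a machine that holds the right answer after polynomially many steps but need not know that it does.
The same maps arise from polynomial-time machines that are given an upper bound on the size of their oracle, and from adding a single quantifier to the lambda-calculus of Cook and Urquhart.
So the largest class of functionals that preserves time complexity has a machine model and an effective syntax, and it is strictly larger than the class of basic feasible functionals.
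The gap persists under Cook's conditions.
It also contains a total functional with a zero-error randomized polynomial-time algorithm.
The basic feasible functionals receive an exact description of the same kind: they are the maps that preserve every class closed under composition and limited recursion.
This removes the side conditions from a theorem of Seth.
\end{abstract}

\begin{keyword}
computability in higher types \sep feasible functionals \sep preservation of complexity classes \sep oracle Turing machine \sep applied lambda-calculus
\end{keyword}
\end{frontmatter}

\tableofcontents

\section{Introduction}

A program with a subroutine turns each implementation of the subroutine into an implementation of something else.
It is therefore an operator that takes functions to functions, and there are two ways to judge its efficiency.
One can look inside it and count steps, treating the subroutine as an oracle.
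Or one can look at its effect: a polynomial-time subroutine should produce a polynomial-time function, an elementary subroutine an elementary function, and so on.

The first point of view is well understood.
Following a question of Constable \cite{Constable}, Mehlhorn \cite{Mehlhorn} lifted Cobham's recursion scheme \cite{Cobham} to type two.
Kapron and Cook \cite{KC96} showed that the resulting class $\p$ of \demph{basic feasible functionals} consists of what oracle machines compute in time bounded by second-order polynomials.
Kapron and Steinberg \cite{KS} generated $\p$ from machines that have ordinary polynomial bounds and revise the size of their queries, or of the answers they receive, only finitely often.
There are now also descriptions by tiered programs \cite{HKMP} and by rewriting \cite{BDKV}.
These results show that many ways of building programs lead to one class.
They do not show that nothing feasible has been left out.

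For that purpose Cook \cite{Cook92} took the second point of view.
He asked for functionals that run in \demph{oracle polynomial-time} and generate no functions beyond the polynomial-time ones, and he found such a functional outside of $\p$.
Seth showed that this test is too weak.
Some classes that pass it have no recursive presentation \cite{Seth92}, and Cook's functional does not preserve the elementary functions \cite{Seth93}.
Seth went on to demand the preservation of many classes at once, and proved the closest predecessor of our results \cite{Seth93}: $\p$ is the largest class that satisfies Cook's conditions, has the Ritchie-Cobham property, and preserves all classes of computable functions that contain polynomial time and are closed under composition and limited recursion.
Further conditions studied by Pezzoli \cite{Pezzoli} also lead back to $\p$.

Seth's theorem is good evidence for $\p$, but it assumes a good deal.
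The Ritchie-Cobham property already asks for a machine with a feasible running time, and the test classes are defined by the scheme that defines $\p$.
What does preservation alone imply?
And what happens if the tests are the classes that complexity theory usually works with, those defined by time bounds?

The present paper answers both questions.
A \demph{time class} is a deterministic time-bounded class of functions, relative to any oracle, whose bounds are constructible and closed under composition.
Our main result (Theorem~\ref{th:main}) says that the following are equivalent for an arbitrary operator $F$.
\begin{enumerate}
\item $F$ preserves every time class.
\item $F$ is computed by a machine that may revise its output, and whose output is correct after second-order polynomially many steps.
\item $F$ is polynomial-time computable from its argument together with any upper bound on the size of that argument.
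\item $F$ is lambda-definable from polynomial-time functions, limited recursion and one fixed quantifier $\Ex$.
\end{enumerate}
We call this class $\lpt$, for \demph{limit polynomial-time}.
The first condition mentions no machine for $F$ and no second-order polynomial, yet it forces both.
The third shows that $\lpt$ is what the length-monotone names of Kawamura and Cook \cite{KawamuraCook} give when they are used to represent Baire space itself.
The fourth shows that the largest class passing all the tests is finitely generated, in contrast with Seth's result for Cook's single test.

The class $\lpt$ is strictly larger than $\p$, and remains so when cut down to satisfy Cook's conditions (Theorem~\ref{th:cook}).
It contains a total operator outside of $\p$ that a randomized machine computes without error in expected polynomial time (Example~\ref{ex:random}).
On the other hand, if the tests are all classes closed under limited recursion, then preservation alone characterizes $\p$ (Theorem~\ref{th:cobham}).
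So in Seth's theorem one may drop the Ritchie-Cobham property, or one may restrict the tests to time classes, but one may not do both.

Several ingredients are borrowed.
Computation in the limit is due to Gold \cite{Gold} and Putnam \cite{Putnam}.
Our diagonalization is a finite extension argument of the kind that links generic oracles with type-two classes \cite{CIY}, and discontinuity is excluded by Grilliot's trick \cite{Grilliot}.
The plan of restricting the number of revisions and then recovering a whole class by lambda-closure is taken from \cite{KS}.

\subsection*{Preliminaries}

Let $\Sigma=\{\zero,\one\}$.
The empty string is $\epsilon$, and $\str a^{\le n}$ consists of the first $n$ symbols of $\str a$, or of all of them if there are fewer.
The class of polynomial-time functions on strings is $\fp$.
Fix an injective pairing in $\fp$ with $\max\{|\str a|,|\str b|\}\le|\tup{\str a,\str b}|\le c(|\str a|+|\str b|+1)$ for a constant $c$, and total projections $\pi_1,\pi_2\in\fp$ that do not increase length.
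The elements of Baire space $\B:=\Sigma^*\to\Sigma^*$ are called \demph{oracles}, and an \demph{operator} is any map $\B\to\B$.
Oracles and operators are paired pointwise.
In this way functionals with several function and string arguments are identified with operators.
Natural numbers are passed to functionals in unary.

An oracle is \demph{finite} if all but finitely many of its values are $\epsilon$.
The finite oracle $\varphi|_j$ agrees with $\varphi$ on strings shorter than $j$ and is $\epsilon$ elsewhere.
An oracle $\theta$ may be read as a family of oracles $\theta_{\str u}:=\lambda\str y.\theta(\tup{\str u,\str y})$, its \demph{columns}.
The \demph{parametrization} of an operator $F$ applies it to every column:
\[ F^\sharp(\theta)(\str z):=F(\theta_{\pi_1\str z})(\pi_2\str z). \]

\subsection{Second-order complexity theory}

We use oracle machines as in \cite{KS}: an answer arrives in one step, and reading it takes further time.
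The \demph{size} of an oracle is the function $|\varphi|(n):=\max_{|\str y|\le n}|\varphi(\str y)|$.
A \demph{second-order polynomial} $P(l,n)$ is built from $0$, $1$ and $n$ by addition, multiplication and application of $l$.
The variable $l$ always ranges over nondecreasing functions, so $P$ is monotone in both arguments.
An operator $F$ belongs to $\p$ if some oracle machine computes $F(\varphi)(\str a)$ within $P(|\varphi|,|\str a|)$ steps for some $P$ and all $\varphi$ and $\str a$.
It belongs to $\opt$ if some machine computes it in time bounded by an ordinary polynomial in the maximum of $|\str a|$ and the lengths of the answers received.

It is convenient to work with the bounds
\begin{equation}\label{eq:standard}
P_d(l,n):=n_d,\qquad\text{where } n_0:=n \text{ and } n_{i+1}:=(n_i+l(n_i))^2+2 .
\end{equation}
Every second-order polynomial is dominated by some $P_d$, since a sum, a product or an application of $l$ raises the necessary $d$ by at most one.
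The bounds $P_d$ are \demph{local}: if $l'$ agrees with $l$ on all arguments up to $P_d(l,n)$, then $P_d(l',n)=P_d(l,n)$.

For a class $\mathbf X$ of operators let $\lambda(\mathbf X)_2$ be the class of operators denoted by closed simply typed lambda-terms with constants for the polynomial-time functions of all arities and for the elements of $\mathbf X$.
\demph{Limited recursion} is the functional given by $\Rec(\varphi,\str a,\str b,\epsilon):=\str a$ and $\Rec(\varphi,\str a,\str b,\str ci):=\varphi(\str ci,\Rec(\varphi,\str a,\str b,\str c))^{\le|\str b|}$ for $i\in\Sigma$.
The classes $\spt$ and $\mpt$ consist of the operators computed by oracle polynomial-time machines with finite length revision and finite lookahead revision, respectively.
All we need to know about them is contained in the following result.

\begin{theorem}[\cite{CU,KC96,KS}]\label{th:known}
$\p=\lambda(\{\Rec\})_2=\lambda(\spt)_2=\lambda(\mpt)_2$.
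\end{theorem}

In particular $\lambda(\p)_2=\p$, and there is an effective list $G_0,G_1,\ldots$ of machines that halt on all oracles and inputs and compute exactly the elements of $\p$.
The next lemma is the usual way of checking closure under the lambda-calculus.

\begin{lemma}\label{lem:normal}
If $\mathbf X\supseteq\p$ is closed under composition, pairing and parametrization, then $\lambda(\mathbf X)_2=\mathbf X$.
\end{lemma}

\begin{proof}
Bring a term into long normal form $\lambda\varphi\lambda\str a.s$.
As the constants have level at most two, all variables bound in $s$ range over strings.
Each subterm of string type is a variable or has one of the forms $f(s_1,\ldots,s_k)$, $\varphi(s_1)$ and $H(\lambda\str y.s_1)(s_2)$, where $f$ is polynomial-time and $H\in\mathbf X$.
Collect the free string variables of such a subterm in a tuple $\str u$, so that it defines an operator.
We show by induction that this operator lies in $\mathbf X$.
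Variables define elements of $\p$, and the first two forms only require pairing and composition with elements of $\p$.
In the last form, let $F_1$ be defined by $s_1$ in the variables $\tup{\str u,\str y}$, and let $F_2$ be defined by $s_2$.
The subterm defines $J\circ\tup{H^\sharp\circ F_1,F_2}$, where $J\in\p$ is given by $J(\tup{\chi,\xi})(\str u):=\chi(\tup{\str u,\xi(\str u)})$.
\end{proof}

\subsection{Preservation of complexity classes}

\begin{definition}
An operator $F$ \demph{preserves} a class $C\subseteq\B$ if $F^\sharp(\theta)\in C$ for every $\theta\in C$.
\end{definition}

The parameter is there because a subroutine may depend on the input of the program that calls it.
For instance, $F(\varphi)(\str a):=\varphi^{|\varphi(\epsilon)|}(\str a)$ maps $\fp$ into itself, but a single lambda-abstraction turns it into a function of exponential growth.
For a class of operators that is closed under the lambda-calculus it makes no difference whether the parameter is included.

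\begin{definition}
Let $A\subseteq\Sigma^*$.
A \demph{clock} for $A$ is a nondecreasing function $t\colon\NN\to\NN$ with $t(n)\ge n^2+2$ such that $\one^{t(n)}$ is computable from $\one^n$ with oracle $A$ in time polynomial in $t(n)$.
Let $\mathcal T$ be a nonempty set of clocks for $A$ that is closed under composition.
The functions computable with oracle $A$ in time bounded by some $t\in\mathcal T$ form a \demph{time class}.

A \demph{Cobham class} is a set $C\subseteq\B$ that contains $\fp$, is closed under composition and pairing, and is preserved by $\Rec$.
\end{definition}

Polynomial time, quasi-polynomial time, the elementary functions, the primitive recursive functions and all their relativizations are time classes.
Any polynomial in finitely many members of $\mathcal T$ is dominated by a member of $\mathcal T$.
It follows that every time class is a Cobham class.

Every element of $\p$ preserves every Cobham class \cite{Seth93}, as one sees by induction on a normal term over $\Rec$.
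By Theorem~\ref{th:known} the set $\{G(\theta)\mid G\in\p\}$ is a Cobham class that contains $\theta$.
We need a similar supply of time classes.
For $l\colon\NN\to\NN$ let $\hat l$ be the oracle $\lambda\str y.\one^{l(|\str y|)}$.

\begin{lemma}\label{lem:supply}
Let $t$ be nondecreasing with $t(n)\ge n^2+2$, and let $|\theta|\le t$.
Then $\theta$ lies in a time class all of whose members have the form $G(\tup{\theta,\hat t})$ with $G\in\p$.
\end{lemma}

\begin{proof}
Let $\gamma:=\tup{\theta,\hat t}$, and let $A$ consist of the pairs $\tup{\str z,\str c}$ such that $\str c$ is a prefix of $\gamma(\str z)$.
With oracle $A$ one finds $\gamma(\str z)$ symbol by symbol in time polynomial in $t(|\str z|)$.
So the iterates $t^k$ are clocks for $A$, and the time class they define contains $\theta$.
A machine with oracle $A$ and running time $t^k$ is simulated by a machine with oracle $\gamma$ that first obtains $t^k(|\str a|)$ by $k$ queries and then simulates at most that many steps.
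This machine obeys a second-order polynomial bound on every oracle.
\end{proof}

\section{Recovering machines from preservation}

A program for $F(\theta)$ that only has to work for one $\theta$ may have a time bound for $\theta$ built in.
It can then work out how long the computation of $F$ ought to take.
A machine that has to work for all oracles cannot do this, because the size function is not polynomial-time computable \cite{KC96}.
This section shows that nothing else distinguishes the two situations.

\subsection{Limit polynomial-time}

A \demph{guessing machine} is an oracle machine that need not halt and has a state in which it announces the content of its output tape as its \demph{guess}.
A guess stands until the next announcement.
Write $M^\varphi_T(\str a)$ for the guess that stands after $T$ steps, or $\epsilon$ if none has been made.

\begin{definition}
An operator $F$ is \demph{limit polynomial-time computable} if there are a guessing machine $M$ and a second-order polynomial $P$ such that, for all $\varphi$ and $\str a$, the machine makes a guess within $P(|\varphi|,|\str a|)$ steps and
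\[ M^\varphi_T(\str a)=F(\varphi)(\str a)\qquad\text{for all }T\ge P(|\varphi|,|\str a|). \]
The class of these operators is denoted by $\lpt$.
\end{definition}

Note that $|F(\varphi)(\str a)|\le P(|\varphi|,|\str a|)$.
One may think of $T$ as a budget.
To show that $F\in\lpt$ it suffices to give an ordinary machine that, on input $\str a$ and $T$, runs in time polynomial in $|\str a|+T$ and returns $F(\varphi)(\str a)$ whenever $T\ge P(|\varphi|,|\str a|)$.
A guessing machine is obtained by announcing the results for $T=0,1,2,\ldots$ in turn.

For functions on strings the analogous definition gives nothing new, since one can evaluate the polynomial and stop.
At type two it does.

\begin{example}[$\p\subsetneq\lpt$]\label{ex:simple}
Let $F(\varphi)(\str a)$ be $\one$ if $|\varphi|(n)\ge2^n$, where $n=|\str a|$, and $\zero$ otherwise.
A machine may guess $\zero$, inspect the first $2^n$ symbols of the answers to all queries of length at most $n$, and announce $\one$ if it finds a long answer.
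If it ever changes its guess, then it does so within $2^{O(n)}$ steps, and in that case $2^n\le|\varphi|(n)$.
So $F\in\lpt$.

On the oracle that is constantly $\epsilon$, a polynomial-time machine halts after polynomially many steps in $n$.
For large $n$ it leaves some string of length $n$ unqueried.
Placing a long answer there changes the value of $F$ but not the run.
So $F\notin\p$.
\end{example}

It is not obvious that guessing machines compose.
With a large budget the outer machine asks long queries, on which the inner machine has not yet settled.
The point of the next proof is that the wrong guesses still form a legitimate oracle.

\begin{lemma}[$\lambda(\lpt)_2=\lpt$]\label{lem:closure}
The class $\lpt$ contains $\p$ and is closed under composition, pairing and parametrization.
\end{lemma}

\begin{proof}
The inclusion and closure under pairing are immediate.
For parametrization, run the machine for $F$ on the column in question and use $|\theta_{\str u}|(n)\le|\theta|(c(|\str u|+n+1))$.

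Let $M$ compute $F$ with bound $P_d$, and let $N$ compute $G$ with bound $Q$.
Given $\varphi$, $\str a$ and a budget $T$, simulate $T$ steps of $M$ with the oracle $\psi_T:=\lambda\str y.N_T^\varphi(\str y)$ and return its guess.
This takes time polynomial in $|\str a|+T$.
Let $\psi:=G(\varphi)$ and $S:=P_d(|\psi|,|\str a|)$, and suppose that $T\ge S+Q(|\varphi|,S)$.
Then $\psi_T$ agrees with $\psi$ on all strings of length at most $S$.
By locality $P_d(|\psi_T|,|\str a|)=S$, so on the oracle $\psi_T$ the guess of $M$ does not change after step $S$.
In its first $S$ steps $M$ cannot tell $\psi_T$ from $\psi$.
Hence
\[ M_T^{\psi_T}(\str a)=M_S^{\psi_T}(\str a)=M_S^{\psi}(\str a)=F(G(\varphi))(\str a). \]
Since $|\psi|(n)\le Q(|\varphi|,n)$, the required budget is bounded by a second-order polynomial in $|\varphi|$ and $|\str a|$.
\end{proof}

\begin{proposition}\label{prop:sound}
Every operator in $\lpt$ preserves every time class.
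\end{proposition}

\begin{proof}
Let $C$ be the time class given by $A$ and $\mathcal T$.
As $\lpt$ is closed under parametrization, it suffices to show $F(\theta)\in C$ for $F\in\lpt$ and $\theta\in C$.
Let $M$ compute $F$ with bound $P$, and let $\theta$ be computable in time $t\in\mathcal T$.
Then $|\theta|\le t$, and by induction on $P$ there is $s\in\mathcal T$ with $P(t,n)\le s(n)$ for all $n$.
On input $\str a$ compute $T:=s(|\str a|)$, simulate $T$ steps of $M$, and return its guess.
Each query is answered by the program for $\theta$ in at most $t(T)$ steps.
The total time is polynomial in $t(s(|\str a|))$ and thus dominated by a member of $\mathcal T$.
\end{proof}

\subsection{From preservation to a single machine}

A \demph{bound} for an oracle $\varphi$ is a nondecreasing function $l\ge|\varphi|$.

\begin{definition}
An operator $F$ is \demph{polynomial-time given a bound} if there is $G\in\p$ such that $G(\tup{\varphi,\hat l})=F(\varphi)$ for every $\varphi$ and every bound $l$ for $\varphi$.
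\end{definition}

Padding each answer $\varphi(\str y)$ to length $l(|\str y|)+1$ gives a length-monotone oracle that carries the same information as $\tup{\varphi,\hat l}$.
So this is polynomial-time computability in the sense of \cite{KawamuraCook} with respect to padded names.

Preservation promises a separate program for each $\theta$.
We first turn these programs into a single one that works for all finite oracles.

\begin{lemma}\label{lem:uniform}
Suppose that $F$ preserves every time class that consists of computable functions.
Then there is $G\in\p$ such that for every $\varphi$, every bound $l$ for $\varphi$ and every $\str a$,
\[ G(\tup{\varphi,\hat l})(\str a)=F(\varphi|_j)(\str a)\qquad\text{for all sufficiently large }j. \]
\end{lemma}

\begin{proof}
Some function in $\fp$ has as its column $\str u$ the finite oracle whose table is $\str u$.
As $F$ preserves $\fp$, the value $F(\psi)(\str a)$ is computable from $\str a$ and the table of a finite oracle $\psi$.

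Call $(\psi,l)$ a \demph{finite pair} if $\psi$ is finite and $l$ is an eventually constant bound for $\psi$.
It suffices to find $G\in\p$ with $G(\tup{\psi,\hat l})=F(\psi)$ for all finite pairs.
Indeed, if $j$ exceeds the lengths of the queries in the run of $G$ on $\tup{\varphi,\hat l}$ and $\str a$, then the finite pair consisting of $\varphi|_j$ and $\lambda n.l(\min\{n,j\})$ leads to the same run.

Assume that there is no such $G$.
We construct a computable oracle $\theta$ and a computable function $t$ in stages.
Before stage $e$ we have a number $N$, an oracle $\theta$ that is $\epsilon$ on all strings of length at least $N$, and nondecreasing values $t(0),\ldots,t(N-1)$ with $t(n)\ge n^2+2$ and $t(n)\ge|\theta|(n)$.
Initially $N=1$, $\theta$ is constantly $\epsilon$, and $t(0)=2$.

At stage $e$ let $\str u:=\one^N$.
For an oracle $\psi$ let $\theta^\psi$ arise from $\theta$ by replacing column $\str u$ with $\psi$.
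This only affects strings of length at least $N$.
For a function $l$ put
\[ t^l(n):=\begin{cases}t(n)&\text{if }n<N,\\ t(N-1)+l(n)+n^2+2&\text{otherwise.}\end{cases} \]
If $l$ is a bound for $\psi$, then $t^l$ is a bound for $\theta^\psi$.
The stage depends on finitely many data, so there is $G'\in\p$ with
\[ G'(\tup{\psi,\hat l})(\str a)=G_e(\tup{\theta^\psi,\widehat{t^l}})(\tup{\str u,\str a}). \]
By assumption this value differs from $F(\psi)(\str a)$ for some finite pair $(\psi,l)$ and some $\str a$.
Both values are computable, so a search finds such $\psi$, $l$ and $\str a$.
Choose $N'>N$ larger than the lengths of all queries in this run of $G_e$ and of all strings on which $\theta^\psi$ is not $\epsilon$.
Replace $\theta$ by $\theta^\psi$, extend $t$ by the values of $t^l$ below $N'$, and replace $N$ by $N'$.

Later stages change neither column $\str u$ nor any value at a length below $N'$.
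So in the limit $\theta$ and $t$ are computable, they satisfy the hypotheses of Lemma~\ref{lem:supply}, and for the $\str u$, $\psi$ and $\str a$ of stage $e$ we have
\[ F^\sharp(\theta)(\tup{\str u,\str a})=F(\psi)(\str a)\ne G_e(\tup{\theta,\hat t})(\tup{\str u,\str a}). \]
Thus $F^\sharp(\theta)$ is not of the form $G(\tup{\theta,\hat t})$ with $G\in\p$.
The time class from Lemma~\ref{lem:supply} consists of computable functions and is not preserved by $F$, a contradiction.
\end{proof}

The passage from finite to arbitrary oracles uses Grilliot's trick \cite{Grilliot}.

\begin{lemma}\label{lem:limit}
Suppose that $F$ preserves every time class whose members are computable from $\varphi$, and that $F(\varphi|_j)(\str a)=\str v$ for all $j\ge j_0$.
Then $F(\varphi)(\str a)=\str v$.
\end{lemma}

\begin{proof}
Let $\theta_{\str u}(\str y):=\epsilon$ if $|\str y|\ge j_0$ and the machine with code $\str u$ and oracle $\varphi$ halts on the empty input within $|\str y|$ steps.
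Let $\theta_{\str u}(\str y):=\varphi(\str y)$ otherwise, and let $\theta$ be $\epsilon$ on strings that are not pairs.
If the machine never halts, then $\theta_{\str u}=\varphi$.
If it halts, then $\theta_{\str u}=\varphi|_j$ for some $j\ge j_0$.
Both $\theta$ and $t(n):=|\theta|(n)+n^2+2$ are computable from $\varphi$.
By Lemma~\ref{lem:supply} and preservation, so is $F^\sharp(\theta)$.
If $F(\varphi)(\str a)\ne\str v$, then comparing $F^\sharp(\theta)(\tup{\str u,\str a})$ with $\str v$ decides the halting problem relative to $\varphi$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:bound}
An operator that preserves every time class is polynomial-time given a bound.
For a continuous operator it suffices to preserve the time classes that consist of computable functions.
\end{proposition}

\begin{proof}
Take $G$ from Lemma~\ref{lem:uniform}.
The eventual value of $F(\varphi|_j)(\str a)$ is $F(\varphi)(\str a)$, by Lemma~\ref{lem:limit} or by continuity.
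\end{proof}

The same argument identifies Mehlhorn's class.

\begin{theorem}[$\p$ and Cobham classes]\label{th:cobham}
An operator preserves every Cobham class if and only if it belongs to $\p$.
For a continuous operator it suffices to preserve the Cobham classes that consist of computable functions.
\end{theorem}

\begin{proof}
One direction was noted above.
For the other, assume that no $G\in\p$ agrees with $F$ on all finite oracles, and repeat the construction in Lemma~\ref{lem:uniform} without $t$ and $l$.
At stage $e$ the operator $G'(\psi)(\str a):=G_e(\theta^\psi)(\tup{\str u,\str a})$ lies in $\p$ and so differs from $F$ on some finite oracle.
The result is a computable $\theta$ with $F^\sharp(\theta)\ne G_e(\theta)$ for all $e$.
Then $F$ does not preserve the Cobham class $\{G(\theta)\mid G\in\p\}$, which consists of computable functions.

So some $G\in\p$ agrees with $F$ on finite oracles, and $F(\varphi|_j)(\str a)=G(\varphi)(\str a)$ for all large $j$.
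It follows that $F=G$, either by continuity or by Lemma~\ref{lem:limit}, which applies because time classes are Cobham classes.
\end{proof}

Operators in $\opt$ are continuous.
So the second part of the theorem contains Seth's maximality theorem and shows that it holds without the Ritchie-Cobham property.

\section{A lambda-calculus for limit polynomial-time}

Being polynomial-time given a bound is a semantic condition: the machine has to return the same result for all bounds.
There is no apparent way to list the machines that do so.
This section shows that a single functional nevertheless generates all of the operators in question.

\subsection{A quantifier for long answers}

The size $|\varphi|(n)$ is a maximum over exponentially many queries.
A cheaper question is whether a given strategy $w$, told to find an answer longer than $m$, succeeds for some $m$.
Define
\[ \Ex(\varphi,w,\str a):=\begin{cases}\one&\text{if }\ \bigl|\varphi\bigl(w(\one^m)^{\le|\str a|}\bigr)\bigr|>m\ \text{ for some }m\in\NN,\\ \zero&\text{otherwise.}\end{cases} \]

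\begin{lemma}[$\Ex\in\lpt$]\label{lem:E}
The quantifier $\Ex$ is limit polynomial-time computable by a machine that changes its guess at most once.
\end{lemma}

\begin{proof}
Guess $\zero$, test $m=0,1,2,\ldots$ in turn, and announce $\one$ at the first success.
A successful $m$ is smaller than $|\varphi|(|\str a|)$.
The tests of all such $m$ take a number of steps that is bounded by a second-order polynomial.
\end{proof}

Write $\Lambda:=\lambda(\p\cup\{\Ex\})_2$.
The next lemma is the main step.
One cannot find an upper bound for $|\varphi|(n)$ within $\Lambda$.
But one can find a number beyond which the value of a given functional no longer reacts to longer answers.

\begin{lemma}[Removing a bound]\label{lem:remove}
Let $H\in\Lambda$, let $H^*$ be any functional, and let $n=n(\str z)$ be computable in unary in polynomial time.
Suppose that
\[ H(\varphi,\str z,m)=H^*(\varphi,\str z)\qquad\text{whenever }m\ge|\varphi|(n). \]
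Then $H^*\in\Lambda$.
\end{lemma}

\begin{proof}
All objects below depend on $\varphi$ and $\str z$, and \emph{definable} means that they are given by elements of $\Lambda$ with these as additional arguments.
Let $\varphi_m$ arise from $\varphi$ by cutting the answers to all queries of length at most $n$ down to their first $m$ symbols.
Since $|\varphi_m|(n)\le m$, the function
\[ v(m):=H(\varphi_m,\str z,m)=H^*(\varphi_m,\str z) \]
is definable.
For $m\ge|\varphi|(n)$ we have $\varphi_m=\varphi$ and hence $v(m)=H^*(\varphi,\str z)$.
Call $m$ a \demph{jump} if $v(m)\ne v(m+1)$.
There are finitely many jumps, and it suffices to define a number that exceeds all of them.

First, every jump leads to a long answer.
List the strings of length at most $n$ as $\str y_0,\ldots,\str y_{N-1}$ by length and then lexicographically, where $N=2^{n+1}-1$.
For $0\le i\le N$ let $\chi_i$ agree with $\varphi_{m+1}$ on $\str y_0,\ldots,\str y_{i-1}$ and with $\varphi_m$ elsewhere.
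Then $|\chi_i|(n)\le m+1$, so $H^*(\chi_i,\str z)=H(\chi_i,\str z,m+1)$ is definable from $m$ and the binary notation of $i$.
If $m$ is a jump, these values differ for $i=0$ and $i=N$.
Binary search then finds an $i$ for which they differ at $i$ and $i+1$.
It takes $n+1$ rounds and keeps a state of $O(n)$ symbols, so it is an instance of limited recursion.
For this $i$ we have $\chi_i\ne\chi_{i+1}$, which means that $|\varphi(\str y_i)|>m$.
We have thus defined a function $w$, with values of length at most $n$, such that
\begin{equation}\label{eq:witness}
|\varphi(w(m))|>m\qquad\text{for every jump }m.
\end{equation}

Second, we can quantify over jumps.
Let $Q(m)$ be a definable predicate, possibly with further parameters.
Put $\varphi'(\one\str y):=\varphi(\str y)$ and let $\varphi'$ be $\epsilon$ on all other strings.
Put $w'(\one^m):=\one w(m)$ if $m$ is a jump and satisfies $Q$, and $w'(\one^m):=\epsilon$ otherwise.
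By \eqref{eq:witness}, $\Ex(\varphi',w',\one^{n+1})=\one$ if and only if some jump satisfies $Q$.

One application of this shows that the predicate ``no jump is larger than $m$'' is definable.
A second application defines, for each $k\le n$, the statement that there is a jump $m$ such that no jump is larger than $m$ and the $k$-th binary digit of the index of $w(m)$ in our list is $\one$.
Limited recursion collects these digits.
They give the index of a string $\str y^*$ that equals $w(m)$ for the last jump $m$, if there is any jump.
By \eqref{eq:witness} the number $|\varphi(\str y^*)|$ exceeds all jumps.
Therefore $H^*(\varphi,\str z)=v(|\varphi(\str y^*)|)$.
\end{proof}

\subsection{The lambda-closure of the quantifier}

A computation consults its bound at several lengths, each depending on the values found before.
We remove these values one at a time, beginning with the last.

\begin{proposition}\label{prop:definable}
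Every operator that is polynomial-time given a bound belongs to $\Lambda$.
\end{proposition}

\begin{proof}
Let $M$ be a polynomial-time machine that computes $F(\varphi)$ from $\tup{\varphi,\hat l}$ whenever $l$ is a bound for $\varphi$.
Such an oracle has size at most $c(2l+1)$.
So there is $d$ such that $M$ halts on it within $P_d(l,|\str a|)$ steps.

For a string $\str a$ and numbers $m_0,\ldots,m_d$ put
\[ n_0:=|\str a|\qquad\text{and}\qquad n_{i+1}:=(n_i+m_0+\dots+m_i)^2+2 . \]
The \demph{level} of a number $j\le n_d$ is the least $i$ with $j\le n_i$, and the level of a string is that of its length.
For $0\le k\le d+1$ let $\varphi^{[k]}$ arise from $\varphi$ by cutting, for each $i<k$, the answers to queries of level $i$ down to their first $m_i$ symbols.
This oracle does not depend on $m_k,\ldots,m_d$.
Define
\[ H_k(\varphi,\str a,m_0,\ldots,m_{k-1}):=F(\varphi^{[k]})(\str a). \]
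Then $H_0=F$, and we show $H_k\in\Lambda$ by downward induction on $k$.

For $k=d+1$ let $l(j):=m_0+\dots+m_i$ if $j$ has level $i$, and $l(j):=l(n_d)+|\varphi|(j)$ if $j>n_d$.
This is a bound for $\varphi^{[d+1]}$, and $P_d(l,|\str a|)=n_d$ by \eqref{eq:standard}.
So $M$ computes $F(\varphi^{[d+1]})(\str a)$ from $\tup{\varphi^{[d+1]},\hat l}$ in at most $n_d$ steps.
It only asks queries of length at most $n_d$, and these can be answered in polynomial time from $\varphi$, $\str a$ and $m_0,\ldots,m_d$.
Hence $H_{d+1}\in\p$.

Now let $k\le d$ and $H_{k+1}\in\Lambda$.
The number $n_k$ is computable in polynomial time from $\str z:=(\str a,m_0,\ldots,m_{k-1})$.
If $m_k\ge|\varphi|(n_k)$, then no answer of level $k$ is cut, so $\varphi^{[k+1]}=\varphi^{[k]}$ and $H_{k+1}(\varphi,\str z,m_k)=H_k(\varphi,\str z)$.
Lemma~\ref{lem:remove} gives $H_k\in\Lambda$.
\end{proof}

We can now state the main result.

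\begin{theorem}[$\lpt=\lambda(\{\Rec,\Ex\})_2$]\label{th:main}
For an arbitrary map $F\colon\B\to\B$ the following are equivalent.
\begin{enumerate}
\item $F$ preserves every time class.
\item $F\in\lpt$.
\item $F$ is polynomial-time given a bound.
\item $F\in\lambda(\{\Rec,\Ex\})_2$.
\end{enumerate}
In the last condition $\Rec$ may be replaced by the class $\spt$ or the class $\mpt$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:known} all versions of the last condition say that $F\in\Lambda$.
Proposition~\ref{prop:sound} gives $(2)\Rightarrow(1)$, Proposition~\ref{prop:bound} gives $(1)\Rightarrow(3)$, and Proposition~\ref{prop:definable} gives $(3)\Rightarrow(4)$.
The implication $(4)\Rightarrow(2)$ follows from Lemmas~\ref{lem:normal}, \ref{lem:closure} and~\ref{lem:E}.
\end{proof}

Let $\lpt_r$ be the part of $\lpt$ that is computed by machines that change their guess at most $r$ times.
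A machine that never changes its guess may as well halt on making it.
Together with Lemma~\ref{lem:E} this gives a counterpart to the theorem of Kapron and Steinberg, with revisions of the output in place of revisions of the queries.

\begin{corollary}[$\lambda(\lpt_1)_2=\lpt$]
We have $\lpt_0=\p$, and $\lambda(\lpt_r)_2=\lpt$ for every $r\ge1$.
\end{corollary}

The theorem also explains the role of the Ritchie-Cobham property.
A class has this property if each of its members is computed by a machine whose running time is bounded by the output length of some member of the class.
Output lengths in $\lpt$ are bounded by second-order polynomials.

\begin{corollary}\label{cor:rc}
A class of operators that preserves every time class and has the Ritchie-Cobham property is contained in $\p$.
\end{corollary}

\subsection{Some results about the gap}

The operator in Example~\ref{ex:simple} is not in $\opt$, so Cook would have rejected it.
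A class satisfies \demph{Cook's conditions} if it lies between $\p$ and $\opt$ and is closed under the lambda-calculus.
We show that these conditions do not close the gap.

\begin{theorem}[$\p\subsetneq\lambda(\p\cup\{K\})_2\subseteq\opt\cap\lpt$]\label{th:cook}
There is an operator $K\notin\p$ such that $\lambda(\p\cup\{K\})_2$ satisfies Cook's conditions and preserves every time class.
\end{theorem}

\begin{proof}
Let $g(s):=2^{\lceil\log_2(s+2)\rceil^2}$.
This function is nondecreasing and outgrows every polynomial, while each of its iterates is quasi-polynomial.
Given $\varphi$ and $\str a$ of length $n$, put
\[ s_0:=n,\quad s_{i+1}:=g(s_i),\qquad \str a_0:=\str a,\quad \str a_{i+1}:=\varphi(\str a_i). \]
Let $K(\varphi)(\str a):=\one$ if $|\str a_i|=s_i$ for all $i\le n$ and $|\varphi(\str a_n^{\le n})|\ge s_n$.
Otherwise let $K(\varphi)(\str a):=\zero$.
Let $M$ be the machine that computes $\str a_1,\str a_2,\ldots$ in turn, returns $\zero$ as soon as one of them has the wrong length, and otherwise makes the final test.

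To see that $K\in\lpt$, guess $\zero$, run $M$ and announce its result.
If the result is $\one$, then $s_n\le|\varphi|(n)$, so all strings that $M$ handles have length at most $|\varphi|(n)$.
Its running time is then polynomial in $n+|\varphi|(n)$.

To see that $K\notin\p$, suppose that a machine computes $K$ in time $P$.
Let $\varphi(\zero^s):=\zero^{g(s)}$ for all $s$, and let $\varphi$ be $\epsilon$ elsewhere, so that $|\varphi|=g$.
The function $P(g,n)$ is quasi-polynomial, and $\log_2s_{i+1}\ge(\log_2s_i)^2$.
So for large $n$ we have $P(g,n)<2^n-1<s_{n-1}$.
The value $K(\varphi)(\zero^n)$ is $\zero$, because $|\varphi(\zero^n)|=s_1<s_n$.
The run on $\varphi$ and $\zero^n$ does not query $\zero^{s_{n-1}}$, and it misses some $\str y\ne\zero^n$ of length $n$.
Change the answer at $\zero^{s_{n-1}}$ to $\str y\zero^{s_n-n}$ and the answer at $\str y$ to $\zero^{s_n}$.
The run stays the same, but the value of $K$ becomes $\one$.

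It remains to show that the closure stays inside $\opt$.
For $m\ge2$ call $\varphi$ \demph{$(m,k)$-bounded} if $|\varphi|(j)\le(m+j)^k$ for all $j$.
Call a machine \demph{tame} if it always halts and for every $k$ there is $k'$ such that, for all $m\ge2$, it takes at most $m^{k'}$ steps on $(m,k)$-bounded oracles and inputs of length at most $m$.
Tame machines run in oracle polynomial-time.
Indeed, a run does not change if all unqueried answers are replaced by $\epsilon$, and the resulting oracle is $(m,1)$-bounded when $m$ is at least the length of every answer received.

Polynomial-time machines are tame.
Pairing clearly preserves tameness.
So does parametrization, because the columns $\theta_{\str u}$ with $|\str u|\le m$ of an $(m,k)$-bounded oracle are $(m,k_1)$-bounded for some $k_1$ that only depends on $k$.
For composition, let $G$ be computed by a tame machine and let $\varphi$ be $(m,k)$-bounded.
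Then $\varphi$ is also $(m+|\str y|,k)$-bounded, so computing $G(\varphi)(\str y)$ takes at most $(m+|\str y|)^{k'}$ steps.
In particular $G(\varphi)$ is $(m,k')$-bounded.
A tame outer machine therefore takes polynomially many steps in $m$, and each of its queries is answered in polynomially many steps.

Finally, $M$ is tame.
On an $(m,k)$-bounded oracle it accepts the length of $\str a_{i+1}$ only if $g(s_i)\le(m+s_i)^k$.
If $s_i>m$, this gives $g(s_i)\le(2s_i)^k$, so $s_i$ is at most a constant $c_k$.
Hence every query of $M$ has length at most $(2m+c_k)^k+m$, and there are at most $m+1$ queries.

By Lemma~\ref{lem:normal} every element of $\lambda(\p\cup\{K\})_2$ is computed by a tame machine.
By Theorem~\ref{th:main} and Lemma~\ref{lem:closure} it also preserves every time class.
\end{proof}

One may still object that an operator should be called feasible only if some machine halts quickly with its value.
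Even this does not single out $\p$ once coins are allowed.
The next example is in the spirit of the separation of resource-bounded continuity from sequentiality by Buss and Kapron \cite{BK}.
It rests on the fact that randomness can help exponentially with total search problems \cite{LNNW}, and uses the search problem known as lossy code \cite{Korten}.

\begin{example}[Randomness helps at type two]\label{ex:random}
Let $n=|\str a|$, and call a string \demph{long} if it has length at least $2^n$.
For $\str y\in\Sigma^{n+1}$ let $e(\str y)$ be $\varphi(\str y)$, cut or padded with zeros to length $n$.
For $\str x\in\Sigma^n$ let $f(\str x)$ be $\varphi(\str x)$, cut or padded to length $n+1$.
Call $\str y$ \demph{lost} if $f(e(\str y))\ne\str y$.
At least half of the strings in $\Sigma^{n+1}$ are lost, because $f$ takes at most $2^n$ values.
Let $Z(\varphi)(\str a):=\one$ if there is a lost $\str y$ such that neither $\varphi(\str y)$ nor $\varphi(e(\str y))$ is long, and $Z(\varphi)(\str a):=\zero$ otherwise.

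A randomized machine draws strings until it finds a lost one, which takes at most two trials on average.
If neither of the two answers is long, it returns $\one$.
Otherwise $|\varphi|(n+1)\ge2^n$, and it can afford to evaluate $Z$ exhaustively.
This machine never errs, and its expected running time is polynomial in $n+|\varphi|(n+1)$.
Also $Z\in\lpt$: guess $\one$ and evaluate exhaustively, noting that the value can only be $\zero$ if $|\varphi|(n+1)\ge2^n$.

Suppose that a deterministic machine computes $Z$ in time $P$.
Choose $n\ge2$ with $P(l,n)<2^n$, where $l$ is the constant function with value $n+1$.
Follow the machine for $P(l,n)$ steps while building a partial matching between $\Sigma^{n+1}$ and $\Sigma^n$.
When an unmatched string of one of these lengths is queried, match it with an unmatched string of the other length.
Answer matched strings by their partners and strings of all other lengths by $\epsilon$.
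Let $\varphi_1$ send matched strings to their partners and everything else to $\epsilon$.
We have followed the run on $\varphi_1$, and $|\varphi_1|\le l$, so this run has halted.
No answer of $\varphi_1$ is long, so $Z(\varphi_1)(\str a)=\one$.
Let $\varphi_0$ differ from $\varphi_1$ by giving long answers on all unmatched strings of length $n+1$.
The run on $\varphi_0$ is the same.
But matched strings are not lost, so $Z(\varphi_0)(\str a)=\zero$.
Thus $Z\notin\p$.
\end{example}

No such example exists for $\lpt$ as long as only the access to the oracle is at issue.
We use Nisan's theorem \cite{Nisan}: a total Boolean function with a bounded-error randomized decision tree of depth $R$ has a deterministic decision tree of depth $O(R^3)$.

\begin{proposition}
Suppose that a randomized machine computes $F$ on all oracles with error probability at most $1/3$ in expected time bounded by a second-order polynomial $P$.
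Then there is a decidable set $A$ such that $F$ is polynomial-time given a bound and the additional oracle $A$.
In particular $F$ preserves every time class that contains the characteristic function of $A$.
\end{proposition}

\begin{proof}
Given $\str a$ and $l$, stop the machine after $N:=12P(l,|\str a|)$ steps.
On every oracle bounded by $l$ its error probability is then at most $5/12$.
So on these oracles $F(\varphi)(\str a)$ has length at most $N$ and only depends on the answers to queries of length at most $N$.
Encode the answer to such a query $\str y$ by a block of $l(|\str y|)+1$ bits, where a block denotes its part before the last $\one$, or $\epsilon$ if it has no $\one$.
Every choice of blocks denotes an oracle bounded by $l$.
Hence each bit of the similarly encoded output is a total Boolean function of the blocks, with a bounded-error randomized decision tree of depth $O(N(l(N)+1))$.

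By Nisan's theorem these functions have deterministic trees of depth polynomial in $N+l(N)$, and such trees can be found by exhaustive search.
Let $A$ specify the bits of the label at the end of a path in such a tree, given $\str a$, the values $l(0),\ldots,l(N)$, the output position and the path.
Following the trees takes polynomial time.
For the last claim, note that a time class containing $\theta$ also contains a family of bounds for the columns of $\theta$, and that it is preserved by $\p$.
\end{proof}

\section{Conclusions and future work}

We have determined the operators that preserve first-order complexity, for two natural readings of that phrase.
If complexity classes are defined by closure under limited recursion, the answer is Mehlhorn's class.
If they are defined by time bounds, the answer is the larger class $\lpt$, which is Mehlhorn's class extended by one quantifier.
In both cases computability and a second-order polynomial bound are consequences of preservation.
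The two classes correspond to the two ways in which second-order complexity theory is practised, with arbitrary oracles and with length-monotone ones.
Each way is thus canonical, and they differ in whether a machine has to know when it is done.

The tests in Theorem~\ref{th:main} are relativized, and the theorem says nothing about operators that only preserve the unrelativized time classes.
An unrelativized version would prove that $\mathrm P\ne\mathrm{NP}$, by an observation of Royer \cite{Royer}.
If these classes coincide, then the operator that decides whether $\varphi(\str y)\ne\epsilon$ for some $\str y$ of length $|\str a|$ preserves all unrelativized time classes.
But it is not in $\lpt$, since on oracles of size at most one a guessing machine has to settle after polynomially many queries.

Several questions remain.
We do not know whether there is an effective syntax for the largest class that satisfies Cook's conditions and preserves all time classes.
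The proof of Lemma~\ref{lem:remove} nests the quantifier $\Ex$, and it would be interesting to know how much nesting is necessary.
Finally, $\lambda(\{\Rec,\Ex\})$ defines functionals of all finite types while its functions of type one are just the polynomial-time ones, but our maximality result only concerns type two.
Whether a preservation property singles out a well-behaved class at type three, and how it would compare with the class of F\'er\'ee \cite{Feree}, is left open.

\end{document}
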